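\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\noi}{\noindent}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ti}{\times}
\newcommand{\ra}{\rightarrow}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\real}{{\mathbb R}}
\newcommand{\cpl}{{\mathbb C}}
\newcommand{\xx}{{\bf x}}
\newcommand{\mm}{{\bf m}}
\newcommand{\BB}{{\bf B}}
\newcommand{\BBt}{\widetilde{\bf B}}
\newcommand{\DD}{{\bf D}}
\newcommand{\FF}{{\bf F}}
\newcommand{\GG}{{\bf G}}
\newcommand{\MM}{{\bf M}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\XX}{{\bf X}}
\newcommand{\CC}{{\cal C}}
\newcommand{\HC}{{\cal H}}
\newcommand{\bt}{{\tilde\beta}}
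\newcommand{\tti}{{\tilde t}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Uniqueness in the geomagnetic direction problem\\ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The past magnetic field of the earth is documented mainly by its direction at the surface. Whether these data determine a harmonic vector field up to a constant factor is the uniqueness question of the direction problem. The answer is known to be yes for fields with only two dip poles, and no for certain axisymmetric fields. For a field with $l$ poles the general theory allows up to $l-1$ independent solutions.

Here we prove, without any assumption of symmetry or smallness, that uniqueness holds for {\em every finite} number of poles if the direction field is real analytic, as it is when the sources lie strictly below the surface. More generally, the solution space has dimension at most $N+1$, where $N$ is the number of {\em curves} of poles, and this bound is attained for every $N$. Among fields with buried sources the directions on an arbitrarily small patch suffice, and a generic time-dependent field is determined at every instant. Among all harmonic fields that are continuous up to the surface, those determined by their direction with Lipschitz stability form an open and dense set. The proof shows that the surface potentials of all solutions are functions of a single real variable and combines this with the maximum principle.

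\medskip
\noi MSC-Classification (2020): 35J25, 31B20, 35A02, 86A25.
\end{abstract}

\section{Introduction}

Compass and dip needle were in use long before the intensity of the geomagnetic field could be measured, and rocks record the direction of an ancient field more faithfully than its strength. Models of the past field therefore rely on the premise that directions determine the field up to its overall scale. This premise is most in need of justification during excursions and reversals, when the field is far from a dipole.

Let the surface of the earth be the unit sphere $S\subset\real^3$, let $E:=\{|\xx|>1\}$, and let $\DD:S\ra\real^3$ be a continuous field without zeroes. The direction problem asks for the fields $\BB\in C^1(E)\cap C(\overline E)$ with
\be\label{1.1}
\left.
\begin{array}{cl}
\na\ti\BB=0,\quad \na\cdot\BB=0 & \mbox{ in } E,\\[1ex]
|\BB(\xx)|=O(|\xx|^{-3}) & \mbox{ for } |\xx|\ra\infty,\\[1ex]
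\BB=a\,\DD & \mbox{ on } S,
\end{array}\right\}
\ee
where the continuous amplitude $a$ is unknown. In the signed problem $a$ has to be positive. In the unsigned problem it is unrestricted, and the solutions form a linear space $L_\DD$. By uniqueness we mean $\dim L_\DD\le1$. A solution of the signed problem is then unique up to a positive factor.

Kono (1976) asserted that uniqueness always holds. Proctor \& Gubbins (1990) disproved this by axisymmetric examples. The basic positive result is due to Hulot, Khokhlov and Le Mou\"el (1997): if $\DD$ is vertical at $l_\DD$ loci (the dip poles), then
\be\label{1.2}
\dim L_\DD\le l_\DD-1 .
\ee
This gives uniqueness for two poles, as in today's field, and leaves it open for more. The axisymmetric problem, studied by Kaiser \& Neudert (2004) and Kaiser (2010), was solved by Kaiser \& Ramming (2019). They proved, in particular, that
\be\label{1.3}
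\dim L_\DD=\varrho-1
\ee
for H\"older continuous axisymmetric direction fields with rotation number $\varrho\ge2$ whose component perpendicular to the axis vanishes at least linearly at the axis. Thus non-uniqueness is the rule for axisymmetric fields that are not of dipole type. Without symmetry there are examples of non-uniqueness, and (\ref{1.2}) is known not to be sharp (Kaiser 2012; we follow the account in Kaiser \& Ramming 2019). To our knowledge, however, uniqueness with more than two poles has so far been obtained only for special direction fields.

The present paper shows that the number of isolated poles is irrelevant. If $\DD$ is real analytic, then (\ref{1.2}) can be replaced by the sharp bound
\be\label{1.4}
\dim L_\DD\le N_\DD+1 ,
\ee
where $N_\DD$ counts the curves of poles. In particular, {\em uniqueness holds whenever there are finitely many poles}. Analyticity is no restriction for the main field of the earth, whose sources lie in the core. The non-uniqueness in (\ref{1.3}) is thus tied to a degeneracy that axisymmetry enforces, namely that poles off the axis fill whole circles. An arbitrarily small generic perturbation of the field removes it, and Kono's assertion becomes true for an open and dense set of fields, analytic or not.

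The method does not use the complex formulation of the axisymmetric theory. It starts from two known observations. The ratio of the horizontal components of two solutions is constant along the level lines of the potential (Gubbins 1986), and the extrema of a potential are located at poles (Hulot et al.\ 1997). To these we add a global factorization of analytic functions with common level lines. Its local form is the factorization theorem of Mattei \& Moussu (1980), and a related global statement was used by Elgindi et al.\ (2024) to classify analytic steady Euler flows. We give a direct proof of the version needed here.

\section{Setting, results, and sketch of proof}

Let $\CC$ be the Banach space of fields $\BB\in C^1(E)\cap C(\overline E)$ that satisfy (\ref{1.1})$_{1,2}$, with the supremum norm. Each $\BB\in\CC$ is the gradient of a unique harmonic function $u=O(|\xx|^{-2})$, its {\em potential}. We say that $\BB$ has {\em buried sources} if $u$ extends harmonically to $\{|\xx|>r_0\}$ for some $r_0<1$. In that case $u$ and $\BB$ are real analytic on $S$.

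A point $\xx\in S$ is a {\em pole} of a vector field $\FF$ if $\xx\ti\FF(\xx)=0$. Zeroes count as poles, so the poles of $\BB=\na u$ are exactly the critical points of $u|_S$. The {\em pole curves} of $\DD$ are the connected components of the set of non-isolated poles, and $N_\DD$ is their number. Thus $N_\DD=0$ if and only if there are finitely many poles. If $\DD$ is real analytic and not everywhere vertical, the pole curves consist of finitely many analytic arcs and points.

The first theorem compares two fields with buried sources. Zeroes on $S$ are allowed.

\begin{thm}\label{t1}
Let $\BB=\na u$ and $\BBt$ have buried sources, and let $\BB$ have finitely many poles. If $\BB\ti\BBt=0$ on a subset of $S$ of positive area, then $\BBt=c\,\BB$ for some $c\in\real$.

The same conclusion holds under the following weaker conditions:

{\rm (i)} the horizontal components of $\BB$ and $\BBt$ are parallel on a subset of $S$ of positive area;

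{\rm (ii)} $\BB\ti\BBt=0$ along one path $\Gamma\subset S$ that joins a global minimum point to a global maximum point of $u|_S$ and contains no other pole of $\BB$.
\end{thm}

In the second theorem only the datum is assumed to be analytic, and pole curves are admitted.

\begin{thm}\label{t2}
Let $\DD$ be a real analytic direction field without zeroes. Then every element of $L_\DD$ has buried sources, and
$$
\dim L_\DD\le N_\DD+1 .
$$
In particular, uniqueness holds if $\DD$ has finitely many poles. For every integer $N\ge0$ there is such a direction field with $N_\DD=N$ and $\dim L_\DD=N+1$.
\end{thm}

During a reversal poles are created and annihilated, so degenerate poles cannot be avoided. Pole curves can. Let $\MM_\mm:=\na(\mm\cdot\xx/|\xx|^3)$ be the dipole field with moment $\mm\in\real^3$.

\begin{thm}\label{t3}
Let $\BB_t=\na u_t$, $0\le t\le1$, have buried sources, and let $(\xx,t)\mapsto u_t(\xx)$ be of class $C^3$ on $S\ti[0,1]$. Then, for almost every $\mm\in\real^3$, the field $\BB_t+\MM_\mm$ has finitely many poles for all $t\in[0,1]$. Theorem \ref{t1} thus applies to it at every instant.
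\end{thm}

The last theorem leaves the analytic class. Let $\|\cdot\|$ be the norm of $L^2(S,\real^3)$. We call $\BB\in\CC$ {\em stable} if it has no zeroes on $S$ and if, with $\DD:=\BB/|\BB|$ and some constant $C$,
\be\label{2.1}
\min_{c\in\real}\|\BBt-c\,\BB\|\le C\,\|\DD\ti\BBt\|\qquad\mbox{for all }\ \BBt\in\CC .
\ee
A stable field spans $L_\DD$. Moreover, if $\BBt$ solves the direction problem for another datum $\widetilde\DD$ of unit length, then (\ref{2.1}) gives the Lipschitz estimate
$$
\min_{c\in\real}\|\BBt-c\,\BB\|\le C\,\|\BBt\|\,\max_S|\widetilde\DD-\DD| .
$$

\begin{thm}\label{t4}
Every field with buried sources, finitely many poles, and no zeroes on $S$ is stable. The stable fields form an open and dense subset of $\CC$.
\end{thm}

We add four comments.

1. Consider the quadrupoles $u=(\la_1x_1^2+\la_2x_2^2+\la_3x_3^2)/|\xx|^5$ with nonzero $\la_i$ of sum zero. If two of the $\la_i$ coincide, there is a circle of poles and $\dim L_\DD=2$. Otherwise there are six poles. The bound (\ref{1.2}) then allows five independent solutions, whereas theorem \ref{t2} shows that there is only one.

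2. Conditions (i) and (ii) say that the declination on a patch and the inclination along a single line are enough. Gubbins (1986) observed that the declination together with the horizontal {\em intensity} along a line joining the poles determines a two-pole field. Theorem \ref{t1} needs no intensities and allows any finite number of poles.

3. The proof of theorem \ref{t1} uses only that $S$ is a compact, simply connected, real analytic surface. The theorem therefore holds for an ellipsoid as well, with ``vertical'' meaning normal to the surface.

4. Existence is not treated here. Without symmetry the problem is overdetermined, as theorem \ref{t1} makes plain: the data in (i) and (ii) already fix the direction everywhere. Nor do we decide whether finitely many poles imply uniqueness for {\em every} non-analytic direction field. For such data our result is theorem \ref{t4}.

\medskip
The idea of the proof is as follows. If $u$ and $v$ are potentials of two solutions, their surface gradients are parallel, so that $(u,v)$ maps $S$ onto a one-dimensional set in the plane. As far as continuity is concerned, this set could be a tree that forks at each saddle of $u|_S$ and has one end for each local extremum. An analytic curve, however, cannot fork. We show that $u$ and $v$ are both functions of one continuous variable $s:S\ra[0,1]$, so that there are only two ends. Some nontrivial combination $w$ of $u$ and $v$ takes the same value at both of them. Unless $w$ vanishes, it has a maximum or a minimum at an intermediate value of $s$, and hence on a level set that separates the sphere. By Hopf's lemma this level set consists of poles. The argument breaks down in the planar problem, where the level sets on the boundary circle are finite.

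To apply this to merely continuous solutions we have to continue them across $S$. This rests on the fact that the two scalar conditions in $\DD\ti\BB=0$ together are coercive, even at the poles. The same fact yields stability.

Section 3 constructs the variable $s$, and section 4 proves theorem \ref{t1}. Section 5 contains the coercivity estimate and the continuation across $S$. Theorem \ref{t2} is proved in section 6, and theorems \ref{t3} and \ref{t4} in section 7. Some elementary facts on analytic curves are proved in appendix A.

\section{Analytic functions with common level lines}

A {\em branch} is a pair $(\beta,t)$, where $\beta$ is a real analytic map from a neighbourhood of $t\in\real$ into $\real^d$ whose holomorphic extension is injective in a complex neighbourhood of $t$. Cusps such as $\tau\mapsto(\tau^2,\tau^3)$ are admitted. Two branches are {\em equivalent}, $(\beta,t)\sim(\bt,\tti)$, if $\bt=\beta\circ\varphi$ near $\tti$ for a local homeomorphism $\varphi$ of $\real$ with $\varphi(\tti)=t$. The following facts are classical and are proved in appendix A.

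\begin{lem}\label{l31}
{\rm (a)} Every nonconstant real analytic germ $\alpha:(\real,0)\ra\real^d$ can be written as $\alpha=\beta\circ\varphi$ with a branch $(\beta,0)$ and a real analytic germ $\varphi$, $\varphi(0)=0$.

{\rm (b)} For every branch $(\beta,t)$ there are an open interval $I\ni t$, an open set $W\subset\real^d$, and a family of real analytic functions $G_\la:W\ra\cpl$ whose common zero set is $\beta(I)$. Moreover, $\beta:I\ra\beta(I)$ is a homeomorphism, and $(\beta,t')$ is a branch for each $t'\in I$.

{\rm (c)} Let $(\beta,t)$ and $(\bt,\tti)$ be branches with $\beta(t_k)=\bt(\tti_k)$ for sequences $t_k\ra t$ and $\tti_k\ra\tti$, $\tti_k\ne\tti$. Then $(\beta,t)\sim(\bt,\tti)$.
\end{lem}

\begin{prop}[common variable]\label{p32}
Let $f:S\ra\real^d$ be real analytic and nonconstant, and let its differential have rank at most one everywhere. Then there are continuous maps $s:S\ra\real$ and $\gamma:\real\ra\real^d$ with $f=\gamma\circ s$.
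\end{prop}
\textsc{Proof:} Note that $f$ is nonconstant on every open subset of $S$.

We first factorize $f$ near a given point. Choose analytic coordinates $(y_1,y_2)$ centered there such that $\alpha(\tau):=f(\tau,0)$ is nonconstant. Write $\alpha=\beta\circ\varphi$ as in lemma \ref{l31}(a), and take $I$, $W$, $G_\la$ from part (b). Let $V$ be a connected open neighbourhood of the point with $f(V)\subset W$.

Choose a small $\tau\neq0$ with $(\tau,0)\in V$, $\varphi(\tau)\in I$, and $\alpha_i'(\tau)\ne0$ for some $i$. Near $(\tau,0)$ we may use $(f_i,y_2)$ as coordinates, and by the rank condition $f$ depends on the first of them only. Hence $f$ maps a neighbourhood of $(\tau,0)$ into the image under $\alpha$ of a small interval around $\tau$, and thus into $\beta(I)$. The analytic functions $G_\la\circ f$ therefore vanish on an open subset of $V$, and so on all of $V$. It follows that $f(V)\subset\beta(I)$, i.e.
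$$
f=\beta\circ\sigma\quad\mbox{ in } V,\qquad\mbox{where }\ \sigma:=\beta^{-1}\circ f:V\ra I\ \mbox{ is continuous.}
$$

Next we glue the intervals. Cover $S$ by finitely many such sets $V_i$, with associated $\beta_i$, $I_i$, $\sigma_i$. In the disjoint union of the $I_i$ identify $t\in I_i$ with $\tti\in I_j$ whenever $(\beta_i,t)\sim(\beta_j,\tti)$. Let $J$ be the quotient space and $q_i:I_i\ra J$ the natural maps. Each $q_i$ is injective, because $\beta_i$ is. Each $q_i$ is open, because an equivalence $(\beta_i,t)\sim(\beta_j,\tti)$ realized by $\varphi$ implies $(\beta_i,\varphi(t'))\sim(\beta_j,t')$ for all $t'$ near $\tti$. Thus $J$ is covered by finitely many open sets homeomorphic to intervals.

The decisive point is that $J$ does not fork, i.e.\ that it is a Hausdorff space. Suppose that $q_i(t)$ and $q_j(\tti)$ have no disjoint neighbourhoods. Then there are $t_k\ra t$ and $\tti_k\ra\tti$ with $q_i(t_k)=q_j(\tti_k)$, and in particular $\beta_i(t_k)=\beta_j(\tti_k)$. If $\tti_k\ne\tti$ infinitely often, lemma \ref{l31}(c) gives $q_i(t)=q_j(\tti)$. Otherwise $\tti_k=\tti$ for large $k$. Then $t_k$ is eventually constant by injectivity of $\beta_i$, hence equal to $t$, and again $q_i(t)=q_j(\tti)$. So $J$ is a one-dimensional manifold without boundary, and each of its components is a line or a circle.

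The $\beta_i$ induce a continuous map $\hat\gamma:J\ra\real^d$ with $\hat\gamma\circ q_i=\beta_i$. The maps $q_i\circ\sigma_i$ fit together as well. Indeed, for $\xx\in V_i\cap V_j$ choose $\xx_k\ra\xx$ with $f(\xx_k)\ne f(\xx)$. Then $\beta_i(\sigma_i(\xx_k))=\beta_j(\sigma_j(\xx_k))$ and $\sigma_j(\xx_k)\ne\sigma_j(\xx)$, so lemma \ref{l31}(c) yields $q_i(\sigma_i(\xx))=q_j(\sigma_j(\xx))$. We obtain a continuous map $\hat s:S\ra J$ with $f=\hat\gamma\circ\hat s$.

Finally, let $\pi:\real\ra J_0$ be the universal covering of the component $J_0$ of $J$ that contains $\hat s(S)$. As $S$ is simply connected, $\hat s=\pi\circ s$ with a continuous $s:S\ra\real$. Setting $\gamma:=\hat\gamma\circ\pi$ completes the proof.
\qed

\section{Uniqueness for fields with buried sources}

The first lemma is the maximum principle in the form used by Hulot et al.\ (1997).

\begin{lem}\label{l41}
Let $w\not\equiv0$ be the potential of a field in $\CC$. Then $w$ takes both signs on $S$. At every global maximum or minimum point of $w|_S$ the vector $\na w$ is vertical and nonzero.
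\end{lem}
\textsc{Proof:} Suppose that $w\ge0$ on $S$. Then $w>0$ in $E$ by the strong maximum principle. Comparison with a multiple of $1/|\xx|$ gives $w\ge c/|\xx|$ for large $|\xx|$ and some $c>0$, which contradicts $w=O(|\xx|^{-2})$. The same applies to $-w$, so $w$ takes both signs on $S$. Consequently the maximum of $w|_S$ is the maximum of $w$ on $\overline E$, and it is not attained in $E$. At a maximum point the tangential derivatives vanish, and the normal derivative does not by Hopf's lemma (Gilbarg and Trudinger 1998, lemma 3.4). Minima are treated likewise.
\qed

\begin{lem}\label{l42}
Let ${\cal V}\ne\{0\}$ be a finite-dimensional space of potentials of fields with buried sources, and let the horizontal components of any two of these fields be parallel everywhere on $S$. Then there is a continuous surjection $s:S\ra[0,1]$ such that each $w\in{\cal V}$ is constant on each level set $S_c:=\{s=c\}$. The sets $S_c$ with $0<c<1$ are infinite.
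\end{lem}
\textsc{Proof:} Let $w_1,\ldots,w_d$ be a basis of ${\cal V}$. The analytic map $f:=(w_1,\ldots,w_d)|_S$ has rank at most one, and it is nonconstant by lemma \ref{l41}. The function $s$ of proposition \ref{p32} is then nonconstant, too, and we normalize its range to $[0,1]$. For $0<c<1$ the set $S\setminus S_c$ is disconnected. The complement of a finite subset of $S$ is connected, so $S_c$ is infinite.
\qed

\noi\textsc{Proof of theorem \ref{t1}:} A real analytic function on $S$ that vanishes on a set of positive area vanishes identically. If $\BB\ti\BBt=0$ on such a set, this equation therefore holds on all of $S$. Then (i) is satisfied, and so is (ii), since a path can avoid finitely many points. It remains to derive the conclusion from (i) and (ii).

Let $\BBt=\na v$. By (i) the analytic function $\xx\cdot(\BB\ti\BBt)$ vanishes on $S$, so lemma \ref{l42} applies to the span of $u$ and $v$. Let $\xx_0$ and $\xx_1$ be the end points of $\Gamma$, at which $u|_S$ is minimal and maximal, respectively. The level set of $s$ through $\xx_1$ consists of maximum points of $u|_S$. These are poles of $\BB$, so this level set is finite, and $s(\xx_1)\in\{0,1\}$. In the same way $s(\xx_0)\in\{0,1\}$. Since $u(\xx_0)<u(\xx_1)$, the two values of $s$ differ. Hence $\Gamma$ meets every level set of $s$.

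Choose $c\in\real$ such that $w:=v-c\,u$ satisfies $w(\xx_0)=w(\xx_1)$, and suppose that $w\not\equiv0$. By lemma \ref{l41}, $w|_S$ is not constant, so its maximum or its minimum differs from $w(\xx_0)$. This extremum is attained on an entire level set of $s$, and thus at a point $\xx\in\Gamma\setminus\{\xx_0,\xx_1\}$. There $\na w$ is vertical and nonzero by lemma \ref{l41}, while
$$
\BB\ti\na w=\BB\ti\BBt=0
$$
by (ii). So $\xx$ is a pole of $\BB$, contrary to the choice of $\Gamma$. We conclude that $w\equiv0$.
\qed

\section{Coercivity and continuation across the sphere}

For $n\ge1$ let $\HC_n\subset L^2(S,\real^3)$ be the space of restrictions to $S$ of the fields $\na(r^{-n-1}Y_n)$, where $r=|\xx|$ and $Y_n$ is a spherical harmonic of degree $n$. These spaces are mutually orthogonal. Let $\HC$ be their closed sum, let $\FF_n$ be the component of $\FF\in\HC$ in $\HC_n$, and set $\Pi_K\FF:=\FF_1+\ldots+\FF_K$. We identify $\FF$ with the harmonic field $\na\sum_n r^{-n-1}Y_n$ in $E$. Green's formula gives
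\be\label{5.1}
\|\FF_n\|^2=(n+1)(2n+1)\int_SY_n^2\, ,\qquad \int_E|\FF|^2=\sum_{n\ge1}\frac{\|\FF_n\|^2}{2n+1}\, .
\ee
We have $\CC\subset\HC$. Indeed, for $\BB\in\CC$ and $R>1$ the restriction of $\BB(R\,\cdot)$ to $S$ belongs to $\HC$, and it converges uniformly to $\BB|_S$ as $R\searrow1$.

The next estimate follows from an identity of Rellich type (Rellich 1940) with a multiplier adapted to $\DD$.

\begin{prop}[coercivity]\label{p51}
Let $\DD$ be continuous with $|\DD|=1$. Then there are constants $K$ and $C$ such that
\be\label{5.2}
\|\FF\|\le 24\,\|\DD\ti\FF\|+C\,\|\Pi_K\FF\|\qquad\mbox{for all }\ \FF\in\HC .
\ee
\end{prop}
\textsc{Proof:} By density we may assume that $\FF$ has finitely many components. At $\xx\in S$ set
$$
\QQ(\FF):=|\FF|^2\,\xx-2\,(\FF\cdot\xx)\,\FF\, ,\qquad\mbox{so that}\quad|\QQ(\FF)|=|\FF|^2 .
$$
Let $\XX$ be a smooth, compactly supported vector field on $\real^3$ with $|\XX-\QQ(\DD)|\le1/2$ on $S$. Since $\FF$ is free of curl and divergence,
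$$
\na\cdot\big(|\FF|^2\,\XX-2\,(\XX\cdot\FF)\,\FF\big)=|\FF|^2\,\na\cdot\XX-2\,\FF\cdot(\FF\cdot\na)\XX\, .
$$
Integration over $E$ and (\ref{5.1}) yield, for any $K$,
\be\label{5.3}
\int_S\XX\cdot\QQ(\FF)\le C_\XX\int_E|\FF|^2\le C_\XX\Big(\|\Pi_K\FF\|^2+\frac{\|\FF\|^2}{2K+1}\Big).
\ee
On $S$ write $\FF=a\,\DD+\FF'$ with $\FF'\perp\DD$, so that $|\FF'|=|\DD\ti\FF|$. Then
$$
\QQ(\FF)-a^2\,\QQ(\DD)=|\FF'|^2\,\xx-2\,(\FF\cdot\xx)\,\FF'-2\,(\FF'\cdot\xx)\,a\,\DD
$$
has length at most $5\,|\FF|\,|\FF'|$. With $|\QQ(\DD)|=1$ and $a^2=|\FF|^2-|\FF'|^2$ we obtain
$$
\XX\cdot\QQ(\FF)\ge\QQ(\DD)\cdot\QQ(\FF)-\frac12\,|\FF|^2\ge\frac12\,|\FF|^2-6\,|\FF|\,|\DD\ti\FF|\, .
$$
Insert this in (\ref{5.3}) and choose $K$ with $C_\XX/(2K+1)\le1/4$. The result is
$$
\frac14\,\|\FF\|^2\le6\,\|\FF\|\,\|\DD\ti\FF\|+C_\XX\,\|\FF\|\,\|\Pi_K\FF\|\, ,
$$
which is (\ref{5.2}).
\qed

Analyticity of solutions now follows by rotating the problem. This is a version of the parameter trick of Angenent (1990).

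\begin{prop}[continuation]\label{p52}
Let $\DD$ be real analytic and without zeroes, and let $\FF\in\HC$ satisfy $\DD\ti\FF=0$ almost everywhere on $S$. Then $\FF$ has buried sources.
\end{prop}
\textsc{Proof:} We may assume $|\DD|=1$. Fix $j\in\{1,2,3\}$, let $R_t$ be the rotation by the angle $t$ about the $x_j$-axis, and let $(U_t\GG)(\xx):=R_t\,\GG(R_{-t}\xx)$ for vector fields $\GG$ on $S$. The isometries $U_t$ leave each $\HC_n$ invariant and act there by $Y_n\mapsto Y_n\circ R_{-t}$. On $\HC_n$ we thus have $U_t=e^{t\Omega_j}$ with skew-symmetric operators $\Omega_j$, and
\be\label{5.4}
\Omega_1^2+\Omega_2^2+\Omega_3^2=-n(n+1)\qquad\mbox{on }\ \HC_n .
\ee
With $K$ from proposition \ref{p51} define
$$
T_t:\HC\ra L^2(S,\real^3)\ti\Pi_K\HC\, ,\qquad T_t\,\GG:=\big((U_t\DD)\ti\GG\, ,\ \Pi_K\GG\big).
$$
The function $(t,\xx)\mapsto(U_t\DD)(\xx)$ is analytic and $S$ is compact, so its Taylor series in $t$ converges uniformly on $S$ for small $|t|$. Hence $T_t$ is analytic near $t=0$ in the operator norm. By (\ref{5.2}) the operator $T_0^*T_0$ is invertible, and therefore $(T_t^*T_t)^{-1}$ exists and is analytic near $t=0$.

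Rotating the equation $\DD\ti\FF=0$ gives $T_tU_t\FF=(0,U_t\Pi_K\FF)$, and so
$$
U_t\FF=(T_t^*T_t)^{-1}\,T_t^*\,(0,U_t\Pi_K\FF)\, .
$$
Here $U_t\Pi_K\FF$ is analytic in $t$, because $\Pi_K\HC$ has finite dimension. Thus $t\mapsto U_t\FF$ is an analytic $\HC$-valued function near $t=0$. Projecting its Taylor series onto $\HC_n$, we find constants $C$ and $\e>0$ with
\be\label{5.5}
\|\Omega_j^k\,\FF_n\|\le C\,k!\,\e^{-k}\qquad\mbox{for all }\ k\ge0,\ n\ge1,\ j\in\{1,2,3\}.
\ee
By (\ref{5.4}) there is for each $n$ an index $j$ with $\|\Omega_j\FF_n\|\ge(n/2)\,\|\FF_n\|$. Jensen's inequality, applied to the spectral decomposition of the nonnegative operator $-\Omega_j^2$, then gives $\|\Omega_j^k\FF_n\|\ge(n/2)^k\,\|\FF_n\|$ for all $k$. Together with (\ref{5.5}) this implies
$$
\frac{(\e n/4)^k}{k!}\,\|\FF_n\|\le C\,2^{-k}\, ,
$$
and summation over $k$ yields $\|\FF_n\|\le2\,C\,e^{-\e n/4}$. In view of (\ref{5.1}) and $\max_SY_n^2\le\frac{2n+1}{4\pi}\int_SY_n^2$, the series $\sum_nr^{-n-1}Y_n$ converges locally uniformly for $r>e^{-\e/4}$. Its sum is the required harmonic extension.
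\qed

\section{The direction problem with analytic data}

This section proves theorem \ref{t2}. By proposition \ref{p52} all elements of $L_\DD$ have buried sources. For the bound we may assume that $N:=N_\DD$ is finite. Let $\Sigma_1,\ldots,\Sigma_N$ be the pole curves of $\DD$.

Suppose that $\dim L_\DD\ge N+2$, and let ${\cal V}$ be a space of dimension $N+2$ of potentials of fields in $L_\DD$. On $S$ all these fields are parallel to $\DD$, so lemma \ref{l42} provides a common variable $s$. Pick $\xx_0\in S_0$ and $\xx_1\in S_1$.

Every pole of $\DD$ is a critical point of $w|_S$ for each $w\in{\cal V}$. By Sard's theorem the connected set $w(\Sigma_i)\subset\real$ has measure zero, so $w$ is constant on each $\Sigma_i$. The requirements
\be\label{6.1}
w(\xx_1)=w(\xx_0)\, ,\qquad w|_{\Sigma_i}=w(\xx_0)\, ,\quad i=1,\ldots,N,
\ee
are therefore $N+1$ linear conditions, and some $w\in{\cal V}\setminus\{0\}$ satisfies them.

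By lemma \ref{l41} the maximum or the minimum of $w|_S$ has a value $\mu\ne w(\xx_0)$. It is attained on a level set $S_c$, and the first condition in (\ref{6.1}) shows that $0<c<1$. On $S_c$ the vector $\na w=a\,\DD$ is vertical and nonzero, so $S_c$ consists of poles of $\DD$. Being infinite and compact, $S_c$ contains a non-isolated pole, i.e.\ a point of some $\Sigma_i$. At this point $w=\mu$, which contradicts (\ref{6.1}). Hence $\dim L_\DD\le N+1$.

To see that the bound is attained, let $n:=N+1$ and let $\DD$ be the restriction to $S$ of the axisymmetric multipole field $\na\big(r^{-n-1}P_n(\cos\vartheta)\big)$, where $P_n$ is the Legendre polynomial and $\vartheta$ the colatitude:
$$
\DD=-(n+1)\,P_n(\cos\vartheta)\,{\bf e}_r-P_n'(\cos\vartheta)\,\sin\vartheta\;{\bf e}_\vartheta\, .
$$
This field is analytic. It has no zeroes, since the zeroes of $P_n$ are simple and $P_n(\pm1)\neq0$. Its poles are the two points on the axis and the $n-1$ circles $P_n'(\cos\vartheta)=0$, so $N_\DD=N$. Its rotation number is $\varrho=n+1$, and (\ref{1.3}) gives $\dim L_\DD=n=N+1$ (Kaiser \& Ramming 2019, eq.\ (2.7) and theorem 2.5 with $\delta=3$). This completes the proof of theorem \ref{t2}.

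\section{Generic fields and stability}

\textsc{Proof of theorem \ref{t3}:} Let $f_t:=u_t|_S$. On $S$ the potential of $\BB_t+\MM_\mm$ is $f_t+\mm\cdot\xx$. With $\na_S$ denoting the surface gradient, $\xx$ is a critical point of this function if and only if
$$
\mm=-\na_Sf_t(\xx)+\la\,\xx\, ,\qquad\mbox{where }\ \la=\mm\cdot\xx\, .
$$
The Hessian of $\mm\cdot\xx$ on the sphere is $-\la$ times the identity. The critical point is therefore degenerate if and only if $\la$ is one of the eigenvalues $\la_1(\xx,t)\le\la_2(\xx,t)$ of the Hessian of $f_t$. These eigenvalues are Lipschitz functions of $(\xx,t)$, and so are the maps
$$
\Phi_j:S\ti[0,1]\ra\real^3\, ,\qquad\Phi_j(\xx,t):=-\na_Sf_t(\xx)+\la_j(\xx,t)\,\xx\, ,\qquad j=1,2 .
$$
As $S\ti[0,1]$ is compact and three-dimensional, the area formula (Evans and Gariepy 1992, section 3.3) shows that the number of points in $\Phi_j^{-1}(\mm)$ is an integrable function of $\mm$. For almost every $\mm$ there are thus only finitely many pairs $(\xx,t)$ such that $\xx$ is a degenerate critical point of $f_t+\mm\cdot\xx$.

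Fix such an $\mm$ and any $t$. The poles of $\BB_t+\MM_\mm$ form a compact real analytic set, which is a finite union of connected analytic submanifolds (Bierstone and Milman 1988, section 2). If this set were infinite, it would contain an arc. All points of the arc would be degenerate critical points, which is impossible.
\qed

\noi\textsc{Proof of theorem \ref{t4}:} Let $\BB$ have buried sources, finitely many poles, and no zeroes on $S$. Then $\DD=\BB/|\BB|$ is analytic. If (\ref{2.1}) fails for every $C$, there are fields $\FF^{(k)}\in\HC$ with
$$
\|\FF^{(k)}\|=1\, ,\qquad\FF^{(k)}\perp\BB\, ,\qquad\|\DD\ti\FF^{(k)}\|\ra0\, .
$$
Along a subsequence the finite-dimensional parts $\Pi_K\FF^{(k)}$ converge. Applying (\ref{5.2}) to differences, we see that this subsequence converges in $\HC$. Its limit $\FF$ satisfies $\|\FF\|=1$, $\FF\perp\BB$, and $\DD\ti\FF=0$. By proposition \ref{p52} the field $\FF$ has buried sources, and by theorem \ref{t1} it is a multiple of $\BB$. This is a contradiction, so $\BB$ is stable.

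To prove openness, let $\BB$ be any stable field, with direction $\DD$ and constant $C$. If $\BB'\in\CC$ is close enough to $\BB$, then it has no zeroes on $S$, it is not orthogonal to $\BB$, and its direction $\DD'$ satisfies $|\DD'-\DD|\le1/(2C)$. Given $\BBt\in\CC$, choose $c$ such that $\FF:=\BBt-c\,\BB'$ is orthogonal to $\BB$. Then (\ref{2.1}) gives
$$
\|\FF\|\le C\,\|\DD\ti\FF\|\le C\,\|\DD'\ti\FF\|+\frac12\,\|\FF\|\, .
$$
Since $\DD'\ti\FF=\DD'\ti\BBt$, the field $\BB'$ is stable with constant $2C$.

To prove density, note that every $\BB\in\CC$ is the uniform limit as $R\searrow1$ of the fields $\BB(R\,\cdot)$, which have buried sources. We may thus assume that $\BB$ has buried sources itself. By theorem \ref{t3}, applied to a constant family, $\BB+\MM_\mm$ has finitely many poles for almost every $\mm$. On $S$ we have $\MM_\mm(\xx)=\mm-3\,(\mm\cdot\xx)\,\xx$, so $\BB+\MM_\mm$ vanishes at $\xx\in S$ only if
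$$
\mm=-\BB(\xx)+\frac32\,\big(\BB(\xx)\cdot\xx\big)\,\xx\, .
$$
These moments form a smooth image of $S$ and hence a null set in $\real^3$. By the first part of the proof $\BB+\MM_\mm$ is therefore stable for almost every $\mm$, and in particular for arbitrarily small $\mm$.
\qed

\appendix
\section{Branches of analytic curves}

We prove lemma \ref{l31}.

As to (a): After a translation and a renumbering of the components, $\alpha(0)=0$ and $\alpha_1$ is nonconstant. After a real analytic change of variable, $\alpha_1(\tau)=\pm\tau^m$. Let $k$ be the greatest common divisor of all exponents that occur with nonzero coefficient in the Taylor series of $\alpha$. Then $\alpha(\tau)=\beta(\tau^k)$, where $\beta$ is real analytic, $\beta_1(\tau)=\pm\tau^l$ with $l=m/k$, and the exponents occurring in $\beta$ have greatest common divisor one.

If $\beta(\tau')=\beta(\tau)$ for small complex $\tau$ and $\tau'$, then $\tau'=\omega\tau$ with $\omega^l=1$. For each such $\omega\ne1$ the map $\tau\mapsto\beta(\omega\tau)-\beta(\tau)$ is not identically zero, so it has no zeroes in a small punctured disc. Hence $\beta$ is injective near $0\in\cpl$, and $(\beta,0)$ is a branch.

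As to (b): If the germ in (a) is itself a branch, injectivity forces $k=1$. We may thus assume that $t=0$, $\beta(0)=0$, and $\beta_1(\tau)=\pm\tau^l$. Choose $\e>0$ so small that $\beta$ is holomorphic and injective in a neighbourhood of the disc $|\tau|\le\e$. Set $I:=(-\e,\e)$, $W:=\{Z\in\real^d:|Z_1|<\e^l\}$, and
$$
G_\la(Z):=\prod_{\tau\in\cpl:\ \beta_1(\tau)=Z_1}\ \sum_{i=1}^d\la_i\,\big(Z_i-\beta_i(\tau)\big)\, ,\qquad\la\in\cpl^d ,
$$
where the $l$ roots $\tau$ are counted with multiplicity. Written in terms of one root $\tau$, the product is holomorphic in $(Z,\tau)$ and invariant under $\tau\mapsto\omega\tau$ for $\omega^l=1$. It is therefore a holomorphic function of $Z$ and $\tau^l=\pm Z_1$, so $G_\la$ is real analytic on $W$.

Clearly $\beta(I)\subset W$, and all $G_\la$ vanish on $\beta(I)$. Conversely, let $G_\la(Z)=0$ for all $\la$. Since $\cpl^d$ is not a finite union of hyperplanes, $Z=\beta(\tau)$ for one of the roots. As $Z$ is real, we also have $Z=\beta(\bar\tau)$, and injectivity gives $\tau\in I$. The remaining assertions follow from the injectivity of $\beta$ on the compact disc.

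As to (c): By continuity $\beta(t)=\bt(\tti)$. With $I$, $W$, $G_\la$ belonging to $(\beta,t)$, the analytic functions $G_\la\circ\bt$ are defined near $\tti$ and vanish at $\tti_k$ for large $k$. They vanish, therefore, identically near $\tti$, and $\bt$ maps a neighbourhood of $\tti$ into $\beta(I)$. There $\varphi:=\beta^{-1}\circ\bt$ is continuous and injective, hence a local homeomorphism of $\real$, and it satisfies $\varphi(\tti)=t$ and $\bt=\beta\circ\varphi$.
\qed

\section*{References}

Angenent, S.\ B., {\it Nonlinear analytic semiflows}. Proc.\ Roy.\ Soc.\ Edinburgh A {\bf 115}, 91--107 (1990).\\[1ex]
Bierstone, E., Milman, P.\ D., {\it Semianalytic and subanalytic sets}. Publ.\ Math.\ IH\'ES {\bf 67}, 5--42 (1988).\\[1ex]
Elgindi, T.\ M., Huang, Y., Said, A., Xie, C., {\it A classification theorem for steady Euler flows}. arXiv:2408.14662 (2024).\\[1ex]
Evans, L.\ C., Gariepy, R.\ F., {\it Measure Theory and Fine Properties of Functions}. CRC Press, Boca Raton 1992.\\[1ex]
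Gilbarg, D., Trudinger, N.\ S., {\it Elliptic Partial Differential Equations of Second Order}. Springer, Berlin, 2nd edition 1998.\\[1ex]
Gubbins, D., {\it Global models of the magnetic field in historical times: augmenting declination observations with archeo- and paleo-magnetic data}. J.\ Geomag.\ Geoelectr.\ {\bf 38}, 715--720 (1986).\\[1ex]
Hulot, G., Khokhlov, A., Le Mou\"el, J.\ L., {\it Uniqueness of mainly dipolar magnetic fields recovered from directional data}. Geophys.\ J.\ Int.\ {\bf 129}, 347--354 (1997).\\[1ex]
Kaiser, R., {\it The geomagnetic direction problem: the two-dimensional and the three-dimensional axisymmetric cases}. SIAM J.\ Math.\ Anal.\ {\bf 42}, 701--728 (2010).\\[1ex]
Kaiser, R., {\it Uniqueness and non-uniqueness in the non-axisymmetric direction problem}. Q.\ J.\ Mech.\ Appl.\ Math.\ {\bf 65}, 347--360 (2012).\\[1ex]
Kaiser, R., Neudert, M., {\it A non-standard boundary value problem related to geomagnetism}. Quart.\ Appl.\ Math.\ {\bf 62}, 423--457 (2004).\\[1ex]
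Kaiser, R., Ramming, T., {\it Axisymmetric solutions in the geomagnetic direction problem}. arXiv:1909.11526 (2019).\\[1ex]
Kono, M., {\it Uniqueness problems in the spherical harmonic analysis of the geomagnetic field direction data}. J.\ Geomag.\ Geoelectr.\ {\bf 28}, 11--29 (1976).\\[1ex]
Mattei, J.-F., Moussu, R., {\it Holonomie et int\'egrales premi\`eres}. Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) {\bf 13}, 469--523 (1980).\\[1ex]
Proctor, M.\ R.\ E., Gubbins, D., {\it Analysis of geomagnetic directional data}. Geophys.\ J.\ Int.\ {\bf 100}, 69--77 (1990).\\[1ex]
Rellich, F., {\it Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}. Math.\ Z.\ {\bf 46}, 635--636 (1940).

\end{document}
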